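# Satake and Bernstein isomorphisms in characteristic $p$ at arbitrary parahoric level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ollivier proved that the mod $p$ Satake and Bernstein isomorphisms are compatible for hyperspecial subgroups of split groups, and Vignéras treated special parahoric subgroups of arbitrary reductive groups. We prove the compatibility for every weight of every parahoric subgroup of every connected reductive $p$-adic group. We determine the centre of the Hecke algebra of the weight, and the image in it of the centre of the pro-$p$ Iwahori–Hecke algebra. The two can differ, even for $\mathrm{GL}_6$. For the trivial weight we prove that the centres of all parahoric Hecke algebras of $G$ are isomorphic over every commutative ring, in particular over $\mathbb Z$.

## 1. Introduction

Let $F$ be a nonarchimedean local field with uniformizer $\varpi$ and residue field $\mathbb F_q$ of characteristic $p$. Let $G$ be the group of $F$-points of a connected reductive group, and $k$ an algebraically closed field of characteristic $p$. Fix an Iwahori subgroup $I$, with pro-$p$ radical $I_1$, and a parahoric subgroup $K\supset I$. Let $\mathcal Z$ be the centre of $\mathcal H=k[I_1\backslash G/I_1]$. A *weight* is an irreducible smooth $k$-representation $V$ of $K$. Its Hecke algebra is $\mathcal H(V)=\operatorname{End}_G(\operatorname{ind}_K^GV)$.

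### 1.1. Previous results

For $G$ split and $K$ hyperspecial, Ollivier [O1, Theorem 1.1] showed that a natural map $\mathcal Z\to\mathcal H(V)$ restricts to an isomorphism on the semigroup algebra of dominant coweights, embedded in $\mathcal Z$ by Bernstein functions. She identified this isomorphism with her inverse [O2] of Herzig's Satake transform [He].

The strongest extensions I know allow any $G$ but require $K$ to be **special**:

- Henniart and Vignéras [HV] proved the Satake isomorphism.
- Vignéras [V3] generalized Ollivier's theorem, obtaining an "almost-isomorphism" between $\mathcal Z$ and the centre of $\mathcal H(V)$.
- Abe, Herzig and Vignéras [AHV] computed the inverse Satake transform.

For general $K$ and the trivial weight, the centre and the compatibility are known **when $p$ is invertible**: see Haines [Ha, §3] over $\mathbb C$, and Boumasmoud [Bo] over $\mathbb Z[q^{-1}]$. Cass, van den Hove and Scholbach [CHS, §1.5] point out that a Bernstein isomorphism over $\mathbb Z$ does not seem to be known for general parahorics.

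This paper removes both restrictions.

### 1.2. Notation

Let $S$ be a maximal split torus whose apartment in the reduced building contains the alcove $A$ of $I$. Let $Z$ and $N$ be its centralizer and normalizer. Let $Z^0$ be the parahoric subgroup of $Z$, with pro-$p$ radical $Z^1$. Put
$$W=N/Z^1,\qquad \Lambda=Z/Z^1,\qquad Z_\kappa=Z^0/Z^1,\qquad W_0=N/Z .$$
The group $Z_\kappa$ is finite abelian of order prime to $p$. Write ${}^w\lambda=w\lambda w^{-1}$. Embed $X=X_*(S)$ in $\Lambda$ by $\mu\mapsto\mu(\varpi^{-1})$. Then $X$ is central in $\Lambda$ and normal of finite index in $W$, so the $W$-conjugacy classes in $\Lambda$ are finite.

The group $W$ acts on the apartment. It acts through $W_0$ on the Euclidean space $\mathfrak a$ of translations. An element $\lambda\in\Lambda$ translates the apartment by a vector $\nu(\lambda)$. For $Y\subset\mathfrak a$, we write $\lambda\in Y$ to mean $\nu(\lambda)\in Y$. A *chamber* is a closed Weyl chamber in $\mathfrak a$. A vector is *regular* if it is interior to a chamber.

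With a special point as origin, the walls are the zero sets of the affine roots $\alpha+n$, where $n\in\mathbb Z$ and $\alpha$ runs through a reduced root system $\Sigma$. For a reflection $s$ in a wall of $A$, let $a_s$ be the affine root that vanishes on that wall and is positive on $A$. Let $\alpha_s$ be its gradient. We also write $s$ for any lift of this reflection to $W$.

Let $J$ be the set of these reflections that fix the facet of $K$. Put $W_K=(N\cap K)/Z^1$, and let $W_J$ be its image in $W_0$. The $\alpha_s$ with $s\in J$ are linearly independent, and
$$D=\{x\in\mathfrak a:\ \alpha_s(x)\ge0\text{ for all }s\in J\}$$
is a strict fundamental domain for $W_J$. It is a union of $[W_0:W_J]$ chambers. So it is one chamber when $K$ is special, and all of $\mathfrak a$ when $K=I$.

The space $V^{I_1}$ is a line $k\mathbf v$, on which $Z_\kappa$ acts by a character $\psi$. Let $W_\psi$ and $\Lambda_\psi$ be the stabilizers of $\psi$. We realize $\operatorname{ind}_K^GV$ as functions with $m(hg)=h\,m(g)$ for $h\in K$. Let $m_0$ be the function supported on $K$ with $m_0(1)=\mathbf v$.

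**Satake transforms.** For a chamber $C\subset D$, let $U_C$ be generated by the root groups of the roots that are $\le0$ on $C$. In the finite reductive quotient of $K$, the images of $K\cap U_C$ and $I_1$ are opposite maximal unipotent subgroups. Hence there is a unique $(K\cap U_C)$-invariant linear form $\mathrm{pr}$ on $V$ with $\mathrm{pr}(\mathbf v)=1$. (For these facts on weights, see [CE, Chapter 6].) For $\phi\in\mathcal H(V)$ define a function on $\Lambda$ by
$$\mathcal S_C\phi(z)=\sum_{u\in (K\cap U_C)\backslash U_C}\mathrm{pr}\big(\phi(m_0)(uz)\big).$$
For special $K$ this is the usual Satake transform.

**The algebra of the fan.** For $\lambda\in\Lambda$, let $\tau_\lambda$ be the function supported on $Z_\kappa\lambda$ with $\tau_\lambda(t\lambda)=\psi(t)$. Let $\mathcal A$ be the span of the $\tau_\lambda$ with $\lambda\in\Lambda_\psi\cap D$, with product
$$\tau_\lambda\tau_{\lambda'}=\begin{cases}\tau_{\lambda\lambda'}&\text{if $\lambda,\lambda'$ lie in a common chamber,}\\0&\text{otherwise.}\end{cases}$$
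Define subspaces $\mathcal B^\flat\subset\mathcal B\subset\mathcal A$ as follows.

- $f\in\mathcal B$ if $f({}^w\lambda)=f(\lambda)$ whenever $w\in W_\psi$ and $\lambda$ lies in a chamber $C$ with $C\subset D$ and $wC\subset D$.
- $f\in\mathcal B^\flat$ if $f({}^w\lambda)=f(\lambda)$ whenever $w\in W_\psi$ and $\lambda,{}^w\lambda\in D$.

**The Bernstein side.** Each regular $\omega\in\mathfrak a$ gives an alcove walk basis $(E_\omega(w))_{w\in W}$ of $\mathcal H$, recalled in §2. The elements of $\mathcal Z$ are the sums $z=\sum_{\lambda\in\Lambda}c(\lambda)E_\omega(\lambda)$ with $c$ finitely supported and invariant under $W$-conjugation. Put
$$c_\psi(\lambda)=\sum_{t\in Z_\kappa}\psi(t)\,c(t^{-1}\lambda),\qquad r(z)=1_D\cdot c_\psi .$$
For $\mu\in X$, let $z_\mu=\sum_{\mu'\in W_0\mu}E_\omega(\mu')\in\mathcal Z$.

### 1.3. Results

In Theorems A and B, the group $G$, the parahoric $K$ and the weight $V$ are arbitrary.

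**Theorem A (compatibility).** There is an algebra homomorphism $\beta$ from $\mathcal Z$ to the centre of $\mathcal H(V)$ with $\beta(z)(m_0)=m_0z$. There is an explicit injective algebra homomorphism $\Theta:\mathcal A\to\mathcal H(V)$ with the following properties.

1. $r(\mathcal Z)\subset\mathcal A$ and $\beta=\Theta\circ r$.
2. $\mathcal S_C(\Theta f)=1_C\cdot f$ for every $f\in\mathcal A$ and every chamber $C\subset D$.
3. $\Theta(\mathcal A)$ is the centralizer of the elements $\Theta(\tau_\mu)$ with $\mu\in X\cap D$.
4. $\Theta$ is bijective if and only if no two distinct chambers of $D$ are $W_\psi$-conjugate.

**Theorem B (the centre).**

1. The centre of $\mathcal H(V)$ is $\Theta(\mathcal B)$. Thus the transforms $\mathcal S_C$ glue to an algebra isomorphism $\mathcal S$ from this centre onto $\mathcal B$, and $\mathcal S\circ\beta=r$.
2. The image of $\beta$ is $\Theta(\mathcal B^\flat)$. The quotient of the centre by this image is killed by $z_\mu$ for every regular $\mu\in X$.
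3. Suppose $G$ is split, and let $\Gamma$ be the stabilizer of $\psi$ in $W_0$. If $\Gamma\subset W_J$, then $\mathcal H(V)\cong\mathcal A$ is commutative and $\beta$ is onto $\mathcal H(V)$. If $\Gamma\supset W_J$, then $\beta$ is onto the centre.
4. For $G=\mathrm{GL}_6(F)$ and $q\ge4$, there is a pair $(K,V)$ for which $\beta$ is not onto the centre.

**Theorem C (arbitrary coefficients).** For every $G$, every parahoric $K\supset I$ and every commutative ring $R$, the map $z\mapsto 1_K*z$, where $I$ has volume $1$, is an isomorphism from the centre of $R[I\backslash G/I]$ onto the centre of $R[K\backslash G/K]$. In particular, the latter centre is isomorphic to the spherical Hecke $R$-algebra of any special parahoric subgroup.

For $G$ split and $K$ hyperspecial, $\mathcal A=k[X\cap D]$ and $r(z_\mu)=\tau_\mu$ for dominant $\mu$. Parts 1 and 4 of Theorem A are then Ollivier's theorem. For special $K$, Theorem A is essentially contained in [V3, AHV]. The new content is the passage to arbitrary $K$, the exact comparison of centres at that level, and Theorem C without inverting $p$. For example, if $G$ is split and $\psi$ has trivial stabilizer in $W_0$, we obtain a Satake isomorphism for the whole of $\mathcal H(V)$ at every parahoric level.

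The ideas of passing to $I_1$-invariants and of adapting the Bernstein basis to the weight are Ollivier's [O1, O2]. Section 4 is a folded-gallery argument in the style of [PRS]. Section 5 adapts the method of conjugating terms of maximal length, used for $\mathcal H$ in [V2].

## 2. Preliminaries

We use the standard Bruhat–Tits theory summarized in [V1, §3].

### 2.1. The pro-$p$ Iwahori–Hecke algebra

The following facts are from [V1, §§4–5]; see also [Ab, §2].

The ring $\mathcal H_{\mathbb Z}=\mathbb Z[I_1\backslash G/I_1]$ has the double coset basis $(T_w)_{w\in W}$. It acts on the right on $I_1$-invariant vectors by $mT_w=\sum_{I_1g\subset I_1wI_1}g^{-1}m$. Let $\ell(w)$ be the number of walls separating $A$ from $wA$. The defining relations are
$$T_wT_{w'}=T_{ww'}\ \text{ if }\ell(ww')=\ell(w)+\ell(w'),\qquad T_s^*T_s=q_sT_{s^2},$$
where $T_s^*=T_s-c_s$. Here $q_s>1$ is a power of $p$, and $c_s\in\mathbb Z[Z_\kappa]$ has augmentation $q_s-1$.

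For regular $\omega\in\mathfrak a$, the alcove walk basis of $\mathcal H_{\mathbb Z}$ has these properties.

- **(E1)** $E_\omega(u)=T_u$ if $\ell(u)=0$. Also $E_\omega(s)=T_s$ if $\alpha_s(\omega)<0$, and $E_\omega(s)=T_s^*$ if $\alpha_s(\omega)>0$.
- **(E2)** $E_\omega(w)E_{w^{-1}\omega}(w')$ equals $E_\omega(ww')$ if $\ell(ww')=\ell(w)+\ell(w')$. Otherwise it is $0$ modulo $p$ [V1, Theorem 5.25].
- **(E3)** $E_\omega(w)-T_w$ is a combination of $T_x$ with $\ell(x)<\ell(w)$.

We also use the description of the centre in [V2].

- **(Z)** For a $W$-conjugacy class $O\subset\Lambda$, the sum $\sum_{\lambda\in O}E_\omega(\lambda)$ is central in $\mathcal H_{\mathbb Z}$ and independent of $\omega$. These sums give a basis of $\mathcal Z$.

### 2.2. Reduced elements

For $\alpha\in\Sigma$ put $n_\alpha(w)=\lfloor\alpha(wx)\rfloor-\lfloor\alpha(x)\rfloor$, where $x$ is any point of $A$. Writing $\alpha(\lambda)$ for $\alpha(\nu(\lambda))$, we have
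$$n_{-\alpha}=-n_\alpha,\qquad \ell(w)=\tfrac12\sum_{\alpha\in\Sigma}|n_\alpha(w)|,\qquad n_\alpha(\lambda w)=\alpha(\lambda)+n_\alpha(w).\tag{1}$$
Moreover, $\ell(sw)>\ell(w)$ if and only if $n_{\alpha_s}(w)\ge0$.

Call $w$ *reduced* if $\ell(sw)>\ell(w)$ for all $s\in J$. Thus $\lambda\in\Lambda$ is reduced exactly when $\lambda\in D$. Every $w$ can be written as $vd$ with $v\in W_K$, $d$ reduced and $\ell(w)=\ell(v)+\ell(d)$. The coset $Z_\kappa d$ is unique.

Say that $\lambda\in\Lambda$ is *aligned* with $w$ if $\ell(\lambda w)=\ell(\lambda)+\ell(w)$. By (1), this means $\alpha(\lambda)n_\alpha(w)\ge0$ for all $\alpha$. For $w\in\Lambda$, it means that $\lambda$ and $w$ lie in a common chamber.

**Lemma 1.**

(a) If $\lambda$ is aligned with $w$, then $\lambda w$ is reduced if and only if both $\lambda$ and $w$ are.

(b) If $\lambda$ is aligned with $w$ and interior to a chamber $C$, then $\lambda w$ determines $C$.

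(c) If $d$ is reduced, there is a chamber $C\subset D$ such that every $\lambda\in\Lambda\cap C$ is aligned with $d$.

*Proof.* If $\lambda$ is aligned with $w$, the two terms of $\alpha(\lambda)+n_\alpha(w)$ never have opposite signs. This gives (a). It also gives (b), since then $n_\alpha(\lambda w)>0$ exactly when $\alpha$ is positive on the interior of $C$.

For (c), choose $x$ in the facet of $K$ and $x'\in dA$ with $x'-x$ regular. Let $C$ be the chamber of $x'-x$. For $s\in J$ we have $\alpha_s(x'-x)=a_s(x')>0$, so $C\subset D$. If $n_\alpha(d)>0$, some integer $n$ satisfies $\alpha(x)\le n<\alpha(x')$, so $\alpha\ge0$ on $C$. ∎

## 3. The embedding $\Theta$

Let $\mathcal H_K$ be the span of the $T_v$ with $v\in W_K$. It acts on $m_0$ by a character $\chi$, and $\chi(T_t)=\psi(t)^{-1}$ for $t\in Z_\kappa$.

For $s\in J$ we have $\chi(T_s^*)\chi(T_s)=0$. Since the $\alpha_s$ with $s\in J$ are linearly independent, their signs on a regular vector can be prescribed. By (E1), we can therefore fix a regular $\omega$ such that
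$$\chi(E_\omega(s))=0\quad\text{for all }s\in J.\tag{2}$$
These $E_\omega(s)$ and the $T_t$ generate $\mathcal H_K$. Put $M=(\operatorname{ind}_K^GV)^{I_1}$.

**Lemma 2.**

(a) For $d$ reduced, $m_0T_d$ is supported on $KdI_1$ and takes the value $\mathbf v$ at $d$. These elements, for $d$ modulo $Z_\kappa$, form a basis of $M$.

(b) The map $\phi\mapsto\phi(m_0)$ identifies $\mathcal H(V)$ with the $\chi$-eigenspace of $\mathcal H_K$ in $M$.

*Proof.* (a) Let $K^+$ be the pro-$p$ radical of $K$. The group $I_1$ is generated by $K^+$ and the affine root groups $U_a$ for which $a$ vanishes on the facet of $K$ and is positive on $A$. Such an $a$ is also positive on $dA$. So the pro-$p$ group $(K\cap dI_1d^{-1})K^+$ contains $I_1$. As $I_1$ is a maximal pro-$p$ subgroup of $K$,
$$(K\cap dI_1d^{-1})K^+=I_1.\tag{3}$$
Hence the elements of $M$ supported on $KdI_1$ form a line, and their values at $d$ lie in $k\mathbf v$. Also by (3), only the coset $I_1d$ contributes to $(m_0T_d)(d)$. Finally, $G$ is the disjoint union of the sets $KdI_1$.

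(b) The map lands in the eigenspace. It is injective because $m_0$ generates $\operatorname{ind}_K^GV$.

We next show that the $\chi$-eigenspace of the right module $\mathcal H_K$ has dimension at most one. Use the basis $E_{v\omega}(v)$, $v\in W_K$. For $s\in J$, right multiplication by $E_\omega(s)$ kills the basis elements with $\ell(vs)<\ell(v)$. It sends the others to the elements $E_{v\omega}(vs)$, which are linearly independent by (E3). By (2), an eigenvector therefore involves only lifts $v$ of the longest element of $W_K/Z_\kappa$. These basis elements span a free right $k[Z_\kappa]$-module of rank one, which proves the claim.

Embed $V$ in $\operatorname{ind}_{I_1}^Kk$ by means of a nonzero $I_1$-invariant linear form. This embeds $\operatorname{ind}_K^GV$ in $\operatorname{ind}_{I_1}^Gk$, and $M$ in $\mathcal H$. The element $m_0$ then spans the $\chi$-eigenspace of $\mathcal H_K$. Since $\mathcal H$ is a free right $\mathcal H_K$-module, every $\chi$-eigenvector $m\in M$ equals $hm_0$ for some $h\in\mathcal H$. Left convolution by $h$ is a $G$-endomorphism of $\operatorname{ind}_{I_1}^Gk$ sending $m_0$ to $m$. It therefore preserves $\operatorname{ind}_K^GV$, and its restriction is the required $\phi$. ∎

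For $z\in\mathcal Z$, Lemma 2 gives an element $\beta(z)$ with $\beta(z)(m_0)=m_0z$. It acts on $M=m_0\mathcal H$ as $z$ does. So $\beta$ is a homomorphism into the centre of $\mathcal H(V)$.

Put $e_w=m_0E_\omega(w)$. Then $e_{tw}=\psi(t)^{-1}e_w$ for $t\in Z_\kappa$. By (E3) and Lemma 2(a), the $e_d$ with $d$ reduced, taken modulo $Z_\kappa$, form a basis of $M$. If $w$ is not reduced, (E2) shows that $E_\omega(w)\in E_\omega(s)\mathcal H$ for some $s\in J$. Hence
$$e_w=0\quad\text{if $w$ is not reduced.}\tag{4}$$

**Proposition 3.** For $\lambda\in\Lambda_\psi\cap D$ there is a unique $\theta_\lambda\in\mathcal H(V)$ with $\theta_\lambda(m_0)=e_\lambda$. It satisfies
$$\theta_\lambda(e_w)=\begin{cases}e_{\lambda w}&\text{if $\lambda$ is aligned with $w$,}\\0&\text{otherwise.}\end{cases}\tag{5}$$
The linear map $\Theta:\tau_\lambda\mapsto\theta_\lambda$ is an injective algebra homomorphism.

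*Proof.* The linear action of $\lambda$ fixes $\omega$. So, by (E2), $e_\lambda E_\omega(w)$ is the right side of (5).

Take $w=s\in J$, which is not reduced. Lemma 1(a) and (4) give $e_\lambda E_\omega(s)=0$. Since $\lambda$ fixes $\psi$, we also have $e_\lambda T_t=\psi(t)^{-1}e_\lambda$. Thus $e_\lambda$ is a $\chi$-eigenvector, and $\theta_\lambda$ exists by Lemma 2(b).

Formula (5) follows from $\mathcal H$-linearity. Taking $w\in\Lambda$ in (5) shows that $\Theta$ is multiplicative. It is injective because the $e_\lambda$, for $\lambda\in D$ modulo $Z_\kappa$, are linearly independent. ∎

**Proposition 4.** We have $r(\mathcal Z)=\mathcal B^\flat$ and $\beta=\Theta\circ r$.

*Proof.* Let $z=\sum c(\lambda)E_\omega(\lambda)\in\mathcal Z$. The function $c_\psi$ satisfies $c_\psi(t\lambda)=\psi(t)c_\psi(\lambda)$ and is invariant under $W_\psi$-conjugation. Conjugating by $t\in Z_\kappa$ gives
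$$c_\psi(\lambda)=\psi(t)\,\psi({}^\lambda t)^{-1}c_\psi(\lambda).$$
So $c_\psi$ is supported on $\Lambda_\psi$, and $r(z)\in\mathcal B^\flat$. By (4),
$$m_0z=\sum_{\lambda\in\Lambda\cap D}c(\lambda)e_\lambda=\sum_{\lambda\in Z_\kappa\backslash(\Lambda\cap D)}c_\psi(\lambda)e_\lambda=\Theta(r(z))(m_0).$$

Conversely, let $f\in\mathcal B^\flat$. Extend $f|_D$ to a function $\tilde f$ on $\Lambda$ that is constant on $W_\psi$-conjugacy classes and zero on the classes that miss $D$. It has finite support, and $\tilde f(t\lambda)=\psi(t)\tilde f(\lambda)$. The function
$$c(\lambda)=|Z_\kappa|^{-1}\sum_{w\in W/W_\psi}\tilde f(w^{-1}\lambda w)$$
is $W$-invariant. Its summands transform under left multiplication by $Z_\kappa$ through the distinct conjugates of $\psi$. By orthogonality of characters, $c_\psi=\tilde f$. ∎

This proves Theorem A(1) and the first assertion of Theorem B(2).

## 4. The Satake transforms of $\Theta$

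We prove Theorem A(2). Fix a chamber $C\subset D$ and a vector $\eta$ interior to $C$, and put $U=U_C$. For $m\in\operatorname{ind}_K^GV$ define
$$\mathrm{ct}(m)(z)=\sum_{u\in(K\cap U)\backslash U}\mathrm{pr}(m(uz)).$$
The map $\mathrm{ct}$ is $U$-invariant. We must show that $\mathrm{ct}(e_\lambda)=1_C(\lambda)\tau_\lambda$.

**Step 1: the $U$-coinvariants.** Let $P=\mathbb Z[I_1\backslash G/U]$ be the $U$-coinvariants of $\operatorname{ind}_{I_1}^G\mathbb Z$. It is a left $\mathcal H_{\mathbb Z}$-module. By the Iwasawa decomposition, it has a basis $b_x=[I_1xU]$ indexed by $x\in W$. We have $T_ub_x=b_{ux}$ when $\ell(u)=0$, and
$$T_sb_x=q_sb_{sx}\ \text{ if }\alpha_s(x\eta)<0,\qquad T_s^*b_x=b_{sx}\ \text{ if }\alpha_s(x\eta)>0.\tag{6}$$
For the first formula, note that $I_1sI_1$ is the disjoint union of $q_s$ cosets $I_1su$ with $u\in U_{a_s}$, and that $x^{-1}ux\in U$. For the second, apply the first to $s^{-1}x$, multiply by $T_s^*$, and cancel $q_s$.

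From now on we work in $P\otimes k$. Put $\Psi(b_x)=\mathrm{ct}(x^{-1}m_0)$, so that $\Psi(hb_1)=\mathrm{ct}(m_0h)$ for $h\in\mathcal H$.

**Step 2: if $\Psi(b_x)\ne0$, then $\langle\omega,x\eta\rangle\ge\langle\omega,\eta\rangle$.**

The Bruhat decomposition of $K/K^+$ gives $KzU=\bigcup_{v\in W_K}I_1vzU$ for $z\in Z$. The function $x^{-1}m_0$ is supported on $Kx$. It follows that $\Psi(b_x)=0$ unless $x\in W_K\Lambda$. Since $W_K\cap\Lambda=Z_\kappa$, it also follows that
$$\Psi(b_{v\lambda})=\mathrm{pr}(v^{-1}\mathbf v)\,\tau_\lambda\qquad(v\in W_K,\ \lambda\in\Lambda).\tag{7}$$

Write $v=s_1\cdots s_nt$ with $s_i\in J$, $t\in Z_\kappa$ and $n=\ell(v)$. As $\eta$ is interior to $D$, we have $\alpha_{s_i}(s_{i+1}\cdots s_n\eta)>0$ for all $i$. So (6) gives $b_v=T_{s_1}^*\cdots T_{s_n}^*T_tb_1$. Applying $\Psi$ gives
$$\mathrm{pr}(v^{-1}\mathbf v)=\chi(T^*_{s_1})\cdots\chi(T^*_{s_n})\chi(T_t).$$
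If this is nonzero, (2) and (E1) force every $s_i$ to lie in $J'=\{s\in J:\alpha_s(\omega)<0\}$. Both $-\omega$ and $\eta$ are dominant for the reflection group generated by $J'$. Therefore $\langle-\omega,v\eta\rangle\le\langle-\omega,\eta\rangle$, as required.

**Step 3: for $\lambda\in\Lambda$,**
$$E_\omega(\lambda)b_1\in 1_C(\lambda)\,b_\lambda+\operatorname{span}\{b_x:\langle\omega,x\eta\rangle<\langle\omega,\eta\rangle\}.\tag{8}$$

Write $[\,\cdot\,]$ for $1$ or $0$ according as a condition holds or fails. By (6) and (E1), for regular $\omega'$ we have
$$E_{\omega'}(s)b_x=[\alpha_s(x\eta)>0]\,b_{sx}\ \pm\ [\alpha_s(\omega')\alpha_s(x\eta)<0]\,c_sb_x.\tag{9}$$
Here $c_sb_x$ is a combination of the $b_{tx}$ with $t\in Z_\kappa$. For the first term we have $\langle\omega',sx\eta\rangle=\langle s\omega',x\eta\rangle$. When the second term occurs, the formula for a reflection gives $\langle\omega',tx\eta\rangle<\langle s\omega',x\eta\rangle$.

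Write $\lambda=s_1\cdots s_nu$ with $n=\ell(\lambda)$ and $\ell(u)=0$, and put $x_i=s_{i+1}\cdots s_nu$. By (E2),
$$E_{x_{i-1}\omega}(x_{i-1})=E_{x_{i-1}\omega}(s_i)\,E_{x_i\omega}(x_i).$$
Descending induction on $i$, using (9) and the two comparisons after it, gives
$$E_{x_i\omega}(x_i)b_1\in\prod_{j>i}[\alpha_{s_j}(x_j\eta)>0]\;b_{x_i}+\operatorname{span}\{b_x:\langle x_i\omega,x\eta\rangle<\langle\omega,\eta\rangle\}.$$

Take $i=0$. We have $\alpha_{s_j}(x_j\eta)=\gamma_j(\eta)$, where $\gamma_j=s_1\cdots s_j\alpha_{s_j}$. The $\gamma_j$ are the gradients of the affine roots that are negative on $A$ and positive on $\lambda A$. So they run, with repetitions, through the roots $\alpha$ with $\alpha(\lambda)>0$. All of them are positive on $\eta$ exactly when $\lambda\in C$. This proves (8).

Now apply $\Psi$ to (8). Step 2 and (7) give $\mathrm{ct}(e_\lambda)=1_C(\lambda)\tau_\lambda$. ∎

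## 5. The centre

### 5.1. Elements of $\mathcal B$ are central

Let $\mu\in X$ be regular, and let $\mu_C$ be its $W_0$-conjugate in the chamber $C$. Then $r(z_\mu)=\sum_{C\subset D}\tau_{\mu_C}$.

**Lemma 5.** The operator $\beta(z_\mu)$ is injective on $M$, and $r(z_\mu)\mathcal B\subset\mathcal B^\flat$.

*Proof.* Let $d$ be reduced. By (5), $\beta(z_\mu)$ sends $e_d$ to the sum of the $e_{\mu_Cd}$ over the chambers $C\subset D$ for which $\mu_C$ is aligned with $d$. By Lemma 1(c) the sum is nonempty, and by Lemma 1(a) each $\mu_Cd$ in it is reduced. By Lemma 1(b), the coset $Z_\kappa\mu_Cd$ determines $C$, and hence $Z_\kappa d$. So the basis vectors have nonzero images with pairwise disjoint supports in the basis. This proves injectivity.

Let $f\in\mathcal B$ and $g=r(z_\mu)f$. Then $g(\mu_C\lambda)=f(\lambda)$ for $\lambda\in C\subset D$, and $g$ vanishes at elements not of this form. Suppose that $w\in W_\psi$ and $\lambda',{}^w\lambda'\in D$. To prove $g({}^w\lambda')=g(\lambda')$, we may assume by symmetry that $g(\lambda')\ne0$.

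Then $\lambda'=\mu_C\lambda$ with $\lambda\in C\subset D$, so $\lambda'$ is interior to $C$. Hence ${}^w\lambda'\in D$ implies $wC\subset D$, and
$$g({}^w\lambda')=g(\mu_{wC}\,{}^w\lambda)=f({}^w\lambda)=f(\lambda)=g(\lambda').\qquad∎$$

Let $f\in\mathcal B$ and $\phi\in\mathcal H(V)$. By Lemma 5 and Proposition 4, $\beta(z_\mu)\Theta(f)$ lies in $\beta(\mathcal Z)$ and so is central. Hence $\beta(z_\mu)[\Theta f,\phi]=0$. Injectivity gives $[\Theta f,\phi](m_0)=0$. **Thus $\Theta(\mathcal B)$ is central.**

### 5.2. Leading terms of central elements

Let $M_n$ be the span of the $m_0T_d$ with $d$ reduced and $\ell(d)\le n$. We use two consequences of the defining relations.

- $m_0T_w\in M_{\ell(w)}$, and $m_0T_w\in M_{\ell(w)-1}$ if $w$ is not reduced.
- If $\ell(ww')<\ell(w)+\ell(w')$, then $T_wT_{w'}$ is a combination of $T_x$ with $\ell(x)<\ell(w)+\ell(w')$.

Suppose $\phi(m_0)\in M_n$. The *$n$-symbol* of $\phi$ is the function $f$ on $W$ defined by $\phi(m_0)(d)=f(d)\mathbf v$ for $d$ reduced of length $n$, and by $f=0$ elsewhere. It has finite support, and
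$$\phi(m_0)\equiv\sum_{d\in Z_\kappa\backslash W}f(d)\,m_0T_d\pmod{M_{n-1}}.$$

Call $y\in W_\psi$ a *test element* if $\ell(ys)<\ell(y)$ for all $s\in J$. Equivalently, $n_{\alpha_s}(y^{-1})<0$ for all $s\in J$. For such $y$ put $h_y=E_{y\omega}(y)$. By (E2), $h_yE_\omega(s)=0$ for $s\in J$, and $h_yT_t=T_{yty^{-1}}h_y$ for $t\in Z_\kappa$. So $m_0h_y$ is a $\chi$-eigenvector. We obtain $\phi_y\in\mathcal H(V)$ with
$$\phi_y(m_0)=m_0h_y,\qquad h_y=T_y+(\text{terms of smaller length}).\tag{10}$$
Every regular $\mu\in X\cap D$ is a test element, and $\phi_\mu=\theta_\mu$.

**Lemma 6.** Suppose $\phi(m_0)\in M_n$, and let $f$ be the $n$-symbol of $\phi$.

(a) If $\phi$ commutes with $\phi_\mu$ for all regular $\mu\in X\cap D$, then $f\in\mathcal A$.

(b) If $\phi$ is central, then $f\in\mathcal B$.

*Proof.* Suppose $\phi$ commutes with $\phi_y$. By (10),
$$\sum_df(d)\,m_0T_dT_y\equiv\sum_df(d)\,m_0T_yT_d\pmod{M_{n+\ell(y)-1}}.$$
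Evaluating at a reduced element $x$ of length $n+\ell(y)$ gives $f(xy^{-1})=f(y^{-1}x)$. In other words,
$$f(ydy^{-1})=f(d)\quad\text{whenever $yd$ is reduced of length }n+\ell(y).\tag{11}$$

(a) Let $f(d)\ne0$. Choose $C$ as in Lemma 1(c), and $\mu\in X$ interior to $C$. By Lemma 1(a), formula (11) applies to $y=\mu^j$ for every $j\ge1$. So all the elements $\mu^jd\mu^{-j}$ lie in the finite support of $f$.

The element $\mu^jd\mu^{-j}d^{-1}$ translates by $j(\nu(\mu)-d\,\nu(\mu))$. Hence $d$ fixes the regular vector $\nu(\mu)$, which forces $d\in\Lambda$. As $d$ is reduced, $d\in D$.

Finally, $Z^0$ acts on $m=\phi(m_0)$ by $\psi$. So $\psi(t)m(d)=m(dt)=\psi({}^dt)m(d)$ for $t\in Z^0$, and $d\in\Lambda_\psi$.

(b) Let $w\in W_\psi$, let $C$ and $wC$ be chambers in $D$, and let $\lambda\in C$. Conjugation preserves length on $\Lambda$, so we may assume $\ell(\lambda)=n$. Take $\mu\in X\cap C$ far from the walls of $C$, and put $y=w\mu$. By (1),
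$$n_\alpha(y^{-1})=-\alpha(\mu)+n_\alpha(w^{-1}),\qquad n_\alpha(y)=\alpha({}^w\mu)+n_\alpha(w).$$
The first formula shows that $y$ is a test element. The second shows that $n_\alpha(y)$ has the sign of $\alpha$ on the interior of $wC$. Hence $y$ is reduced and ${}^w\lambda$ is aligned with $y$.

By Lemma 1(a), $y\lambda=({}^w\lambda)\,y$ is reduced of length $n+\ell(y)$. Now (11) gives $f({}^w\lambda)=f(\lambda)$. ∎

### 5.3. Proof of Theorems A(3), A(4), B(1) and B(2)

If the $n$-symbol $f$ of $\phi$ lies in $\mathcal A$, then $(\phi-\Theta f)(m_0)\in M_{n-1}$ by (E3).

The $\tau_\mu$ with $\mu\in X\cap D$ are central in $\mathcal A$. So $\Theta(\mathcal A)$ centralizes the $\theta_\mu$. The reverse inclusion follows from Lemma 6(a) by induction on $n$. This proves A(3).

In the same way, §5.1, Lemma 6(b) and induction on $n$ show that the centre is $\Theta(\mathcal B)$. By A(2), the inverse of $\Theta|_{\mathcal B}$ is given on each chamber $C\subset D$ by $\mathcal S_C$. With A(1), this proves B(1). Proposition 4 and Lemma 5 prove B(2).

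For A(4), suppose first that no two distinct chambers of $D$ are $W_\psi$-conjugate. Then the conditions defining $\mathcal B$ involve only $w\in\Lambda_\psi$, so $\tau_\mu\in\mathcal B$ for all $\mu\in X\cap D$. The $\theta_\mu$ are therefore central, and A(3) shows that $\Theta$ is onto.

Conversely, suppose that $C\ne wC$ both lie in $D$, with $w\in W_\psi$. The test element $y=w\mu$ from the proof of Lemma 6(b) is reduced and does not lie in $\Lambda$. The $\ell(y)$-symbol of $\phi_y$ is nonzero at $y$. By Lemma 6(a) and A(3), $\phi_y\notin\Theta(\mathcal A)$. ∎

## 6. Split groups

Let $G$ be split. Then $\Lambda=Z_\kappa\times X$, and $\mathcal A$ is commutative with basis $(\tau_\lambda)_{\lambda\in X\cap D}$. The group $W_\psi$ acts on $X$ through $\Gamma$. Two $W_0$-conjugate elements of $X$ with the same image in $\mathfrak a$ are equal.

*Proof of Theorem B(3).* Suppose $\Gamma\subset W_J$. Since $D$ is a strict fundamental domain for $W_J$, no two distinct points or chambers of $D$ are $\Gamma$-conjugate. So $\mathcal B^\flat=\mathcal A$, and $\Theta$ is bijective by A(4).

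Suppose $\Gamma\supset W_J$. Let $f\in\mathcal B$, $w\in\Gamma$ and $\lambda,w\lambda\in X\cap D$. Choose a chamber $C\subset D$ containing $\lambda$, and then $v\in W_J$ with $vwC\subset D$. Both $w\lambda$ and $vw\lambda$ lie in $D$, so they are equal. As $vw\in\Gamma$, we get $f(w\lambda)=f(vw\lambda)=f(\lambda)$. Thus $\mathcal B=\mathcal B^\flat$. ∎

*Proof of Theorem B(4).* Let $K\subset\mathrm{GL}_6(\mathcal O_F)$ be the standard parahoric subgroup with blocks of sizes $(3,3)$. Then $X=\mathbb Z^6$ and
$$D=\{x_1\ge x_2\ge x_3,\ \ x_4\ge x_5\ge x_6\}.$$
Choose distinct characters $a,b,c:\mathbb F_q^\times\to k^\times$ and put $\psi=(a,b,c,a,c,b)$. Let $V$ be any irreducible quotient of $\operatorname{ind}_I^K\psi$, so that $Z_\kappa$ acts on $V^{I_1}$ by $\psi$. Then $\Gamma=\langle(14),(26),(35)\rangle$.

Let $\lambda=(1,1,1,0,0,0)$. Its $\Gamma$-orbit consists of the eight vectors
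$$(\epsilon_1,\epsilon_2,\epsilon_3,\,1-\epsilon_1,\,1-\epsilon_3,\,1-\epsilon_2),\qquad\epsilon_i\in\{0,1\}.$$
Such a vector lies in $D$ exactly when $\epsilon_1=\epsilon_2=\epsilon_3$. So only $1$ and $w_1=(14)(26)(35)$ carry $\lambda$ into $D$. Since $w_1\lambda\ne\lambda$, we have $\tau_\lambda\notin\mathcal B^\flat$.

The only chamber of $D$ containing $\lambda$ is $C_0=\{x_1\ge\dots\ge x_6\}$. Since
$$w_1(6,5,4,3,2,1)=(3,1,2,6,4,5)\notin D,$$
no nontrivial element of $\Gamma$ carries $C_0$ into $D$. Hence $\tau_\lambda\in\mathcal B$. So $\theta_\lambda$ is central but does not lie in $\beta(\mathcal Z)$. ∎

## 7. Proof of Theorem C

Put $\bar W=N/Z^0$ and $\bar\Lambda=Z/Z^0$. The algebra $H_R=R[I\backslash G/I]$ has a basis $(T_w)_{w\in\bar W}$ satisfying the braid relations and $T_s^2=(q_s-1)T_s+q_s$.

**Central elements.** Comparing relations shows that $T_w\mapsto T_{\bar w}$ is a surjective ring homomorphism $\mathcal H_{\mathbb Z}\to H_{\mathbb Z}$. The image $\bar E_\omega(\bar\lambda)$ of $E_\omega(\lambda)$ depends only on $\bar\lambda\in\bar\Lambda$. For a $\bar W$-conjugacy class $O\subset\bar\Lambda$, put $z_O=\sum_{\lambda\in O}\bar E_\omega(\lambda)$.

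By (Z), a positive integer multiple of $z_O$ is central in $H_{\mathbb Z}$. Since $H_{\mathbb Z}$ is torsion-free, $z_O$ is central, and so is its image in $H_R$. By (E3),
$$z_O=\sum_{\lambda\in O}T_\lambda+(\text{terms of smaller length}).\tag{12}$$

**Symbols.** Now let $M=R[K\backslash G/I]$ and $m_0=1_K$. By (3), $m_0T_d=1_{KdI}$ for $d$ reduced. Also $m_0T_s=q_sm_0$ for $s\in J$. The map $\phi\mapsto\phi(m_0)$ identifies $R[K\backslash G/K]=\operatorname{End}_G(\operatorname{ind}_K^GR)$ with the right $K$-invariant elements of $M$.

For $z$ central in $H_R$, the element $m_0z=z*1_K$ is right $K$-invariant. The corresponding endomorphism $\beta(z)$ acts on $M=m_0H_R$ as $z$ does. So $\beta$ is an algebra homomorphism between the two centres.

A test element $y\in\bar W$ is the unique longest element of the coset $y\langle J\rangle$. Hence
$$h_y=1_{IyK}=\sum_{v\in\langle J\rangle}T_{yv}$$
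defines an endomorphism $\phi_y$ satisfying (10).

The proof of Lemma 6 used only (10), Lemma 1, the basis $(m_0T_d)$, and the two facts at the start of §5.2. All of these hold over $R$, with $Z_\kappa$ and $\psi$ trivial. So the symbol $f$ of a central element is supported on $\bar\Lambda\cap D$. Moreover, $f({}^w\lambda)=f(\lambda)$ whenever $\lambda\in C$ and both $C$ and $wC$ lie in $D$.

**The symbol is constant on each $O\cap D$.** Let $\lambda$ and $\lambda'={}^w\lambda$ lie in $D$. Choose a chamber $C\subset D$ containing $\lambda$, and $v\in\langle J\rangle$ with $vwC\subset D$. Both $\nu(\lambda')$ and $v\nu(\lambda')$ lie in $D$, so they are equal. The commutator $[v,\lambda']$ therefore acts trivially on the apartment.

This commutator lies in the affine Weyl group, which is normal in $\bar W$ and acts faithfully on the apartment. Hence ${}^v\lambda'=\lambda'$, and $f(\lambda')=f({}^{vw}\lambda)=f(\lambda)$.

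**Conclusion.** By (12), the symbol of $\beta(z_O)$, in degree the common length of the elements of $O$, is the characteristic function of $O\cap D$. The sets $O\cap D$ are nonempty and pairwise disjoint, so the $\beta(z_O)$ are linearly independent. By induction on the degree of the symbol, they span the centre of $R[K\backslash G/K]$.

The case $K=I$ shows that the $z_O$ form a basis of the centre of $H_R$. Thus $\beta$ carries a basis to a basis, and it is an isomorphism.

Finally, the Hecke algebra of a special parahoric subgroup is commutative over $\mathbb C$ [HR], hence over $\mathbb Z$, and hence over $R$. It is therefore its own centre, which gives the last assertion. ∎
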